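\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vmin}{v_{\alpha}^{min}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\DSH}{DSH}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Almost Periodicity and Green Currents]{Almost Periodicity and Green Currents for Meromorphic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $k$, and consider a dominant meromorphic map $f:X\dashrightarrow X$. Put
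$$\delta_1(f^n):=\int_X(f^n)^*\omega\wedge\omega^{k-1},\qquad \lambda_1(f):=\lim_{n\to\infty}\delta_1(f^n)^{1/n}.$$
The map is called 1-regular if $(f^n)^*=(f^*)^n$ on $H^{1,1}(X,\mathbb{R})$ for all $n$. Suppose that this is so, and that $\alpha$ is a pseudo-effective (psef) class with $f^*\alpha=\lambda\alpha$ and $\lambda>1$. Let $\theta\in\alpha$ be a smooth form and let $\vmin$ be the largest non-positive $\theta$-psh function. Bayraktar \cite[Theorem 1.2]{B1} proved that $\lambda^{-n}(f^n)^*\theta$ converges to an invariant positive current, the Green current, provided that
\begin{equation*}
\lambda^{-n}\,\vmin\circ f^n\to0\quad\text{in }L^1(X).\tag{$\star$}
\end{equation*}

This extends constructions of Sibony \cite{Si} and Guedj \cite{Gu}; see also \cite{DDG,B2}. When $\lambda=\lambda_1(f)$ is a simple eigenvalue, convergence is known if $\alpha$ is nef \cite{DG}, or if $X$ is projective and $\alpha$ is non-negative on the curves in the image of the indeterminacy set \cite[Theorem 1.3]{B1}. Without 1-regularity, Diller and Roeder \cite{DR} obtained Green currents for a class of toric surface maps. For automorphisms, Dinh and Sibony \cite{DS1} use averages to deal with several eigenvalues of maximal modulus.

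Our main result assumes neither 1-regularity, nor $(\star)$, nor any spectral gap. It gives a necessary and sufficient condition for the averages of the currents $\lambda_1(f)^{-n}(f^n)^*\omega$ to converge. It also describes the pull-backs of every \emph{almost positive} current, that is, every $S=\theta+dd^cu$ with $\theta$ a smooth real closed $(1,1)$ form and $u$ quasi-plurisubharmonic (qpsh). Smooth closed forms, hypersurfaces and all positive closed $(1,1)$ currents are of this type.

\begin{thm}\label{A}
Let $f:X\dashrightarrow X$ be a dominant meromorphic map with $\lambda:=\lambda_1(f)>1$. The following are equivalent:
\begin{itemize}
\item[(i)] $\delta_1(f^n)=O(\lambda^n)$.
\item[(ii)] The Ces\`aro means of $\lambda^{-n}(f^n)^*\omega$ converge.
\item[(iii)] For every almost positive current $S$ there is an almost periodic sequence of currents $(G_n)_{n\in\mathbb{Z}}$ such that
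$$\lambda^{-n}(f^n)^*S-G_n\to0\quad\text{as }n\to+\infty.$$
\end{itemize}
In this case $(G_n)$ is unique and the limit
$$\cG(S):=\lim_{N\to\infty}\frac1N\sum_{n=1}^N\frac1{\lambda^n}(f^n)^*S$$
exists. Furthermore:
\begin{itemize}
\item[(1)] For $S=\theta+dd^cu$, the sequence $(G_n)$ depends only on the class of $S$ and on the multiplier ideals $\cJ(pu)$, $p\geq1$. For $S$ with zero Lelong numbers it depends only on the class.
\item[(2)] $G_n$ and $\cG(S)$ are positive if $S$ is positive, or if $S$ is a smooth form in a nef class. Moreover $\cG(\omega)\neq0$.
\item[(3)] $f^*\cG(S)-\lambda\cG(S)$ is a real divisor supported on the hypersurfaces contracted by $f$. It is effective if the class of $S$ is K\"ahler, and zero if $f$ is 1-regular.
\end{itemize}
\end{thm}

Convergence and almost periodicity refer to the $L^1$ norm of potentials; see Section 2. Condition (i) holds if $f$ is 1-regular and $f^*$ has no non-trivial Jordan block of maximal modulus. It also holds if $X$ is projective and the second dynamical degree satisfies $\lambda_2<\lambda_1^2$ \cite{BFJ,DF}. But it allows the resonant case $\lambda_2=\lambda_1^2$ as well. For instance, if $g$ is a map of \cite{BDJ} with transcendental $\lambda_1$, then $g\times g$ is resonant, has no 1-regular model, and satisfies (i).

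In the setting of \cite{B1}, Theorem \ref{A} shows that $(\star)$ is a condition for the positivity of the averaged limit, and is not needed for its existence.

\begin{thm}\label{B}
Let $f$ be 1-regular, let $\alpha$ be a psef class with $f^*\alpha=\lambda\alpha$ and $\lambda>1$, and let $\theta\in\alpha$ be smooth.
\begin{itemize}
\item[(1)] The limit $T_\alpha:=\lim\lambda^{-n}(f^n)^*(\theta+dd^c\vmin)$ always exists and satisfies $f^*T_\alpha=\lambda T_\alpha$. It is least singular and extremal among the invariant positive currents in $\alpha$.
\item[(2)] Suppose that $\lambda=\lambda_1(f)$ and $\delta_1(f^n)=O(\lambda^n)$. Then $(\star)$ holds if and only if $\cG(\theta)$ is positive, and in that case $\cG(\theta)=T_\alpha$. In particular $(\star)$ holds if $\alpha$ is nef, whether or not $\lambda$ is simple.
\end{itemize}
\end{thm}

Part (1) needs only a small change in the argument of \cite{B1}. One might hope to delete $(\star)$ from the theorem of \cite{B1} without changing its conclusion, at least for a simple leading eigenvalue. This is false. Averaging is unavoidable, and for smaller eigenvalues even the averages can diverge.

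\begin{thm}\label{C}
Each of the following occurs for a 1-regular dominant rational map of a smooth projective threefold.
\begin{itemize}
\item[(1)] The eigenvalues of $f^*$ are $2,1,0$, all simple, but $2^{-n}(f^n)^*\omega$ diverges for every K\"ahler form $\omega$. Condition $(\star)$ fails for the psef eigenclass of eigenvalue $2$.
\item[(2)] $\lambda_1(f)=3$, and there is a smooth form $\theta$ in a psef class $\alpha$ with $f^*\alpha=2\alpha$ such that the Ces\`aro means of $2^{-n}(f^n)^*\theta$ are unbounded.
\end{itemize}
\end{thm}

When (i) fails, for example if $\delta_1(f^n)\sim n\lambda^n$, one can ask whether the averages of $(f^n)^*\omega/\delta_1(f^n)$ converge. We do not settle this question.

The proof of Theorem \ref{A} has two steps. The first is a compactness theorem: up to a prescribed error, high iterates of $f$ distinguish only finitely many normalized $\omega$-psh functions. The second compares the two iterated limits of $\lambda^{-n-m}(f^{n+m})^*S$ in $n$ and $m$. Strong openness gives an inequality between their potentials, and the symmetry in $n$ and $m$ turns it into an equality.

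Section 2 contains the tools that involve no dynamics. Section 3 proves the compactness theorem. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections 4, 5 and 6.

\section{Preliminaries}

\subsection{Currents and potentials}
We normalize $\omega$ so that $dV:=\omega^k$ has mass one, and $dd^c$ so that $dd^c\log|z|=\delta_0$ on $\mathbb{C}$. The letter $C$ denotes constants that may change from line to line. The mass of a positive closed $(1,1)$ current is $\|T\|:=\int T\wedge\omega^{k-1}$. For a real divisor we put $\|\sum c_E[E]\|:=\sum|c_E|\,\|[E]\|$.

Let $\cP$ be the set of $\omega$-psh functions of mean zero. It is compact in $L^1(X)$. Let $\mathbb{E}$ be the space of currents $T=\theta_T+dd^cu_T$, with $\theta_T$ a real harmonic $(1,1)$ form and $u_T\in L^1(X)$ of mean zero. This is a Banach space for the norm
$$\|T\|_*:=\|\theta_T\|_\infty+\|u_T\|_{L^1}.$$
If $T$ is positive and closed, then
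\begin{equation}\label{mass}
\|\theta_T\|_\infty\leq C\|T\|\qquad\text{and}\qquad u_T\in C\|T\|\,\cP.
\end{equation}
So the positive closed currents of mass at most $A$ form a compact subset of $\mathbb{E}$, on which the norm defines the weak topology.

Let $\DSH(X)\subset L^1(X)$ be the space of differences of qpsh functions. It is stable under $\max$. For $g=u-u'$ in this space and a prime divisor $E$, let $\nu_E(g)$ be the difference of the generic Lelong numbers of $u$ and $u'$ along $E$. We also set
$$[g]:=\inf\Big\{t>0:\int_Xe^{2|g|/t}dV<\infty\Big\}.$$
By H\"older's inequality this is a seminorm. It increases with $|g|$ and vanishes on bounded functions. It is finite by the uniform version of Skoda's theorem \cite{Ze}: if a family of qpsh functions $u$ on a compact manifold is bounded in $L^1$ and has a common lower bound for $dd^cu$, then the integrals $\int e^{2|u|/t}$ are bounded for some $t>0$.

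Let $h:X\dashrightarrow Y$ be a dominant meromorphic map of compact K\"ahler manifolds. The pull-back $h^*$ is continuous on positive closed $(1,1)$ currents \cite{Me}, and sends smooth forms to forms with $L^1$ coefficients. If $u$ is $\omega_Y$-psh, then $u\circ h$ is integrable and
\begin{equation}\label{pull}
dd^c(u\circ h)=h^*(\omega_Y+dd^cu)-h^*\omega_Y.
\end{equation}
Hence composition with $h$ maps $\DSH(Y)$ to $\DSH(X)$. It preserves convergence in measure, since preimages of null sets are null.

\subsection{Multiplier ideals}
By an ideal we mean a non-zero coherent ideal sheaf. For an ideal $\cI$ on a compact manifold, $\log|\cI|$ denotes a qpsh function which is locally $\log\max|F_i|+O(1)$, where the $F_i$ generate $\cI$. Such a function exists, and can be chosen with continuous exponential \cite[\S3]{De}. We say that $\cI$ has \emph{degree at most $A$} if some choice of $\log|\cI|$ is $A\omega$-psh. Taking maxima shows that this property passes to finite sums of ideals. It passes to arbitrary sums by the Noetherian property.

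For a qpsh function $u$, let $\cJ(u)$ be the ideal of germs $F$ such that $|F|^2e^{-2u}$ is locally integrable. The next lemma is Demailly's approximation \cite[\S3]{De}. We recall the proof because we need a bound independent of $u$.

\begin{lem}\label{dem}
For every $A>0$ there is $A'$ such that, for every $A\omega$-psh function $u$, the ideal $\cJ(u)$ has degree at most $A'$. Moreover $[\,u-\log|\cJ(u)|\,]\leq1$.
\end{lem}

\begin{proof}
Take finitely many coordinate balls $U_i''\Subset U_i'\Subset U_i$ such that the $U_i''$ cover $X$ and $\omega=dd^c\rho_i$ near $\overline{U_i}$. Put
$$B_i(x):=\sup\Big\{\log|F(x)|:F\in\cO(U_i),\ \int_{U_i}|F|^2e^{-2(u+A\rho_i)}\leq1\Big\}.$$
This function is psh and equals $\log|\cJ(u)|+O(1)$ on $U_i'$. The Ohsawa--Takegoshi theorem gives $u\leq B_i+O(1)$. Since $e^{2(\log|\cJ(u)|-u)}$ is integrable by definition, the second assertion follows.

Let $x\in U_i'\cap U_j'$ and let $F$ be a competitor for $B_i$. Cut $F$ off on a ball of fixed radius about $x$, and solve $\bar\partial$ on $U_j$ by H\"ormander's theorem with the weight $e^{-2(u+A\rho_j)}|z-x|^{-2k}$. We get a holomorphic function on $U_j$ with value $F(x)$ at $x$ and with norm bounded independently of $u$, $x$ and $F$. Thus $B_i\leq B_j+C$ on $U_i'\cap U_j'$, with $C$ independent of $u$. Choose cut-off functions $\chi_i$ compactly supported in $U_i'$ and equal to $1$ on $U_i''$. The maximum of $B_i(x)+(C+1)\chi_i(x)$ over the $i$ with $x\in U_i'$ is then a choice of $\log|\cJ(u)|$ which is $A'\omega$-psh, with $A'$ independent of $u$.
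\end{proof}

We use the strong openness theorem of Guan and Zhou \cite{GZ} in the form given in \cite[Theorem 1.1]{Le}. The global statement follows from the one for stalks by coherence and compactness.

\begin{thm}\label{open}
If $A\omega$-psh functions $u_j$ increase almost everywhere to an $A\omega$-psh function $u$, then $\cJ(u_j)=\cJ(u)$ for all large $j$.
\end{thm}

\subsection{Ideals of bounded degree}
Let $(Y,\omega_Y)$ be a connected compact K\"ahler manifold of dimension $k$. For an irreducible analytic set $Z\subset Y$ we write $\cI_Z$ for its ideal and $\vol Z:=\int_Z\omega_Y^{\dim Z}$. These volumes are at least some $c>0$, by Lelong's inequality. The following lemma adapts the degree bound of Ein and Lazarsfeld for distinguished subvarieties \cite{EL}.

\begin{lem}\label{rees}
Given $A>0$, there are $M>0$ and a non-negative function $V$ on the ideals of degree at most $A$ on $Y$, with the following properties.
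\begin{itemize}
\item[(a)] If $\cI'\subset\cI$ and $V(\cI)-V(\cI')<c$, then $\log|\cI|=\log|\cI'|+O(1)$.
\item[(b)] The zero set of each such ideal $\cI'$ contains irreducible sets $Z_1,\dots,Z_r$, possibly repeated, such that $r\leq M$, $\vol Z_i\leq M$ and
$\log|\cI'|\geq\sum_i\log|\cI_{Z_i}|+O(1)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mu:Y'\to Y$ be a smooth projective modification with $\cI\cO_{Y'}=\cO(-D)$, and put $\kappa:=\mu^*\{\omega_Y\}$. The class $\beta:=A\kappa-\{D\}$ contains a positive current with bounded potentials, so it is nef \cite{De}. The number
$$V(\cI):=\sum_{s=0}^{k-1}\beta^{k-s}\cdot\kappa^s\geq0$$
does not depend on $\mu$.

Let $\cI'\subset\cI$. Let $E$ run over the components of the divisor defined by $\cI'$ on its normalized blow-up $\hat Y$, and let $Z_E$ be the image of $E$ in $Y$. We claim that
\begin{equation}\label{drop}
\sum_E(\ord_E\cI'-\ord_E\cI)\vol Z_E\leq V(\cI)-V(\cI').
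\end{equation}
Choose $Y'$ dominating $\hat Y$, and define $D',\beta'$ from $\cI'$. The divisor $D'-D$ is effective, its class is $\beta-\beta'$, and $\beta,\beta',\kappa$ are nef. Factoring $\beta^{k-s}-\beta'^{\,k-s}$ therefore gives
$$V(\cI)-V(\cI')\geq\sum_{s=0}^{k-1}(D'-D)\cdot\beta'^{\,k-1-s}\cdot\kappa^s.$$
Let $\tilde E\subset Y'$ be the strict transform of $E$, and take $s=\dim Z_E$. Then
$$\tilde E\cdot\beta'^{\,k-1-s}\cdot\kappa^s=\tilde E\cdot(-D')^{k-1-s}\cdot\kappa^s=d_E\vol Z_E,$$
where $d_E$ is the degree of the line bundle $\cI'\cO_{\hat Y}$ on a general fiber of $E\to Z_E$. This bundle is relatively ample, so $d_E\geq1$. All other contributions are non-negative, and \eqref{drop} follows.

Since $\hat Y$ is normal, any ideal $\mathcal{K}$ with $\ord_E\mathcal{K}\geq\ord_E\cI'$ for all $E$ satisfies $\log|\mathcal{K}|\leq\log|\cI'|+O(1)$. Under the hypothesis of (a), every term on the left of \eqref{drop} vanishes, so this applies to $\mathcal{K}=\cI$. For (b), apply it to $\mathcal{K}=\prod_E\cI_{Z_E}^{\ord_E\cI'}$, and use \eqref{drop} with $\cI=\cO_Y$.
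\end{proof}

The point of the next lemma is that $K$ does not depend on $h$. Its last step is the usual argument for generic restriction of multiplier ideals \cite[\S9.5]{La}.

\begin{lem}\label{move}
Let $Z_j\subset Y$ be irreducible analytic sets of bounded volume, such that no point lies in $Z_j$ for infinitely many $j$. After passing to a subsequence, there is $K$ with the following property: for every dominant meromorphic map $h:X\dashrightarrow Y$, we have $[\,\log|\cI_{Z_j}|\circ h\,]\leq K$ for all large $j$.
\end{lem}

\begin{proof}
The cycles $Z_j$ lie in finitely many irreducible components of the Barlet space of $Y$, and these are compact \cite{Fu,Li}. In their union choose a minimal analytic set $B_0$ containing infinitely many $Z_j$, and discard the other indices. Then $B_0$ is irreducible. Let $B\to B_0$ be a desingularization and let $b_j\in B$ lie over $Z_j$. Each proper analytic subset of $B$ contains $b_j$ for only finitely many $j$.

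Let $\mathcal{Z}\subset B\times Y$ be the incidence set, and choose $\Psi=\log|\cI_{\mathcal{Z}}|\leq0$ with continuous exponential. For each $y$ the function $\Psi(\cdot,y)$ is finite at some $b_j$. By continuity and compactness, $\max_B\Psi(\cdot,y)$ is bounded below independently of $y$. The uniform Skoda theorem then gives $K$ and $C$ such that $\int_Be^{-2\Psi(b,y)/K}db\leq C$ for all $y$, where $db$ is a smooth volume form. By Fubini's theorem,
$$\Phi(b,x):=e^{-2\Psi(b,h(x))/K}$$
is integrable on $B\times X$, whatever the map $h$.

Take a smooth modification $\sigma:W\to B\times X$ on which $\mathrm{id}\times h$ is holomorphic, and on which $\cI_{\mathcal{Z}}$ and the Jacobian of $\sigma$ define divisors $\sum a_iE_i$ and $\sum k_iE_i$, with $\sum E_i$ having simple normal crossings. Integrability of $\Phi$ means that $k_i-a_i/K>-1$ for all $i$. The critical values of the projections to $B$ of $W$ and of all intersections of the $E_i$ form a proper analytic subset of $B$. Let $b$ lie outside it. Near each point of the fiber $W_b$ there are coordinates $(b',w)$, with $b'$ coming from $B$, in which the $E_i$ through that point are given by $w_i=0$. The Jacobian of $\sigma$ restricts to that of the surjection $W_b\to X$. So the pull-back of $\Phi(b,\cdot)dV$ to $W_b$ has density comparable to $\prod|w_i|^{2(k_i-a_i/K)}$, and $\Phi(b,\cdot)$ is integrable on $X$.

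This applies to $b=b_j$ for large $j$. Local generators of $\cI_{\mathcal{Z}}$ vanish on $\{b_j\}\times Z_j$, so $\Psi(b_j,\cdot)\leq\log|\cI_{Z_j}|+O(1)$. The lemma follows.
\end{proof}

\begin{prop}\label{generic}
Let $\cJ_j$ be ideals of degree at most $A$ on $X$. After passing to a subsequence, there are an ideal $\cI$ and a constant $K$ such that the functions $g_j:=\log|\cI|-\log|\cJ_j|$ have the following property. For every dominant meromorphic map $h:X\dashrightarrow X$ and every prime divisor $E\subset X$,
$$[g_j\circ h]\leq K\quad\text{and}\quad\nu_E(g_j\circ h)=0\qquad\text{for all large }j.$$
\end{prop}

\begin{proof}
For an infinite set $I\subset\mathbb{N}$ let $\cI_I:=\sum_{j\in I}\cJ_j$. Choose $I$ such that $V(\cI_I)<c+\inf_{I'}V(\cI_{I'})$, the infimum being over infinite sets. Put $\cI:=\cI_I$ and keep only the indices in $I$. By Lemma \ref{rees}(a),
\begin{equation}\label{same}
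\log|\cI_{I'}|=\log|\cI|+O(1)\quad\text{for every infinite }I'\subset I.
\end{equation}
Let $\mu:Y\to X$ be a smooth projective modification with $\cI\cO_Y=\cO(-D)$, and write $\cJ_j\cO_Y=\cO(-D)\cJ_j'$. Let $s_D$ be the canonical section of $\cO(D)$, measured in a smooth metric. We may take $\log|\cJ_j'|=\log|\cJ_j|\circ\mu-\log|s_D|$. Hence the $\cJ_j'$ have bounded degree on $Y$, and
$$g_j\circ\mu=-\log|\cJ_j'|+O(1).$$
By \eqref{same}, no point of $Y$ is a zero of $\cJ_j'$ for infinitely many $j$.

Lemma \ref{rees}(b) gives sets $Z_{1,j},\dots,Z_{r,j}$ for $\cJ_j'$, and we may assume that $r$ is constant. Apply Lemma \ref{move} to each of these $r$ sequences in turn. Its conclusion for the map $\mu^{-1}\circ h$ gives the bound on $[g_j\circ h]$. Finally, fix $x\in E$ at which $\mu^{-1}\circ h$ is holomorphic. For large $j$ the image of $x$ is not a zero of $\cJ_j'$. Then $g_j\circ h$ is bounded near $x$, so $\nu_E(g_j\circ h)=0$.
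\end{proof}

\subsection{Almost periodic sequences}
A bounded sequence $(G_n)_{n\in\mathbb{Z}}$ in a Banach space is \emph{almost periodic} if its translates form a relatively compact set for the supremum norm. We use three classical facts \cite{Co}. Such a sequence has convergent Ces\`aro means. It is recurrent: there are $\tau_j\to+\infty$ with $G_{n+\tau_j}\to G_n$ uniformly in $n$. Finally, it vanishes identically if $\|G_n\|$ has mean zero. In Theorem \ref{A} the Banach space is $\mathbb{E}$.

\section{Dynamics of Meromorphic Maps}

In this section and the next, $\lambda:=\lambda_1(f)>1$. For a smooth closed form $\theta$ and a positive closed current $T$, comparison with $\omega$ and \eqref{mass} give
\begin{equation}\label{norm}
\|(f^n)^*\theta\|_*\leq C\delta_1(f^n)\|\theta\|_\infty,\qquad\|(f^n)^*T\|\leq C\delta_1(f^n)\|T\|.
\end{equation}
Define $J_n$ by $(f^n)^*dV=J_n\,dV$, and let $R_n$ be the ramification divisor of $f^n$. Its class is $(f^n)^*c_1(X)-c_1(X)$. For $g\in\DSH(X)$ we set
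$$\Lambda g:=\lambda^{-1}g\circ f,\qquad\Delta_ng:=\lambda^{-n}\sum_{E\subset R_n}\nu_E(g\circ f^n)[E],$$
where the sum is over the components of $R_n$.

The operators $\Delta_n$ account for the failure of 1-regularity. Let $\eta$ be a K\"ahler form and write $\eta_n:=\lambda^{-n}(f^n)^*\eta=\theta_n+dd^c\phi_n$ with $\theta_n$ smooth. Then
\begin{equation}\label{comp}
\lambda^{-m}(f^m)^*\eta_n=\eta_{n+m}+\Delta_m\phi_n.
\end{equation}
Indeed, the positive closed currents $\lambda^{-m}(f^m)^*\eta_n$ and $\eta_{n+m}$ agree off an analytic set, and the second has $L^1$ coefficients. So their difference is an effective divisor, and its coefficient along $E$ is $\lambda^{-m}\nu_E(\phi_n\circ f^m)$. Since $\eta_n$ is smooth off a set of codimension two, this coefficient vanishes unless $f^m$ contracts $E$, in which case $E\subset R_m$.

In particular $\Delta_m\phi_n$ is effective and supported on contracted hypersurfaces. If $f$ is 1-regular, its class is zero, so it vanishes. By linearity and \eqref{pull}, we then have $(f^n)^*=(f^*)^n$ on almost positive currents.

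\subsection{Volume estimates}
For the rest of this section assume that $\delta_1(f^n)=O(\lambda^n)$. For $g\in\DSH(X)$ put
$$N_0(g):=\limsup_{n\to\infty}\|\Lambda^ng\|_{L^1},\qquad N(g):=N_0(g)+\sup_n\|\Delta_ng\|.$$
These are seminorms, and $N_0$ increases with $|g|$. Part (a) below and the bound on $N_0$ are forms of Guedj's volume estimates \cite{Gu}; see \cite[\S3.1]{B2} for maps that are not 1-regular.

\begin{lem}\label{vol}
\textup{(a)} The set $\{\Lambda^nu:n\geq0,\ u\in\cP\}$ is relatively compact in $L^1(X)$.

\textup{(b)} There is $C_1$ such that $N(g)\leq C_1[g]$ for all $g\in\DSH(X)$.
\end{lem}

\begin{proof}
Let $d$ be the topological degree of $f$. For $t>[g]$ we have
\begin{equation}\label{change}
\int e^{2|g\circ f^n|/t}J_n\,dV=d^n\int e^{2|g|/t}dV<\infty.
\end{equation}
Jensen's inequality gives
\begin{equation}\label{jensen}
\frac2t\|g\circ f^n\|_{L^1}\leq\|\log J_n\|_{L^1}+n\log d+\log\int e^{2|g|/t}dV.
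\end{equation}
On a desingularization of the graph of $f$, the function $\log J_1$ is a difference of qpsh functions. Hence $\log J_1\in\DSH(X)$. By \eqref{jensen} and the uniform Skoda theorem, $\|u\circ f\|_{L^1}$ is bounded for $u\in\cP$.

Let $u\in\cP$. By \eqref{mass} and \eqref{pull} we can write $u\circ f^n=c_n+C\lambda^n(a_n-a_n')$, with $c_n\in\mathbb{R}$, $c_0=0$ and $a_n,a_n'\in\cP$. Composing with $f$ and integrating gives $|c_{n+1}-c_n|\leq C\lambda^n$. As $\lambda>1$, we get $|c_n|\leq C\lambda^n$, uniformly in $u$. This proves (a).

By (a) and the chain rule $\log J_n=\sum_{i<n}\log J_1\circ f^i$, we have $\|\log J_n\|_{L^1}\leq C\lambda^n$. So \eqref{jensen} yields $N_0(g)\leq C[g]$.

Now let $E$ have multiplicity $r\geq1$ in $R_n$, and put $a:=\nu_E(g\circ f^n)$. Near a very general point of $E=\{z=0\}$, the function $J_n$ is comparable to $|z|^{2r}$, and $g\circ f^n=a\log|z|+g'$, where $g'$ is a difference of qpsh functions with zero Lelong number at that point. By Skoda's theorem every power of $e^{|g'|}$ is integrable near the point. By \eqref{change} and H\"older's inequality, $|z|^{2r-2|a|/t}$ is then locally integrable for every $t>[g]$. Thus $|a|\leq(r+1)[g]\leq2r[g]$. Summing over $E$,
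$$\|\Delta_ng\|\leq2\lambda^{-n}\|R_n\|\,[g]\leq C[g].\qedhere$$
\end{proof}

\subsection{Compactness and semicontinuity}
The set $\cP$ is not totally bounded for $[\,\cdot\,]$, because poles can move. Proposition \ref{generic} shows that moving poles are negligible after iteration.

\begin{thm}\label{compact}
The set $\cP$ is totally bounded for the seminorm $N$.
\end{thm}

\begin{proof}
Let $(u_j)$ be a sequence in $\cP$ and let $p\geq1$. By Lemma \ref{dem}, the ideals $\cJ_j:=\cJ(pu_j)$ have bounded degree and $[\,pu_j-\log|\cJ_j|\,]\leq1$. Pass to the subsequence given by Proposition \ref{generic}. We claim that $N(g_j)\to0$.

Fix $l\geq1$. For large $j$ we have $[g_j\circ f^l]\leq K$, and $\Delta_ng_j=0$ for all $n\leq l$. Take such a $j$, and let $n>l$. Suppose that $E$ is a component of $R_n$ but not of $R_{n-l}$. Then $f^{n-l}$ is a local biholomorphism at a general point of $E$. By the chain rule it maps $E$ onto a component $E'$ of $R_l$. Hence $\nu_E(g_j\circ f^n)=\nu_{E'}(g_j\circ f^l)=0$. It follows that
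$$\|\Delta_ng_j\|\leq\lambda^{-l}\|\Delta_{n-l}(g_j\circ f^l)\|.$$
Also $N_0(g_j)=\lambda^{-l}N_0(g_j\circ f^l)$. Therefore $N(g_j)\leq\lambda^{-l}N(g_j\circ f^l)\leq C_1K\lambda^{-l}$. Since $K$ does not depend on $l$, the claim follows.

By Lemma \ref{vol}(b), $pN(u_i-u_j)\leq2C_1+N(g_i)+N(g_j)$. So the original sequence has two terms with distinct indices at distance at most $3C_1/p$. As $p$ is arbitrary, $\cP$ has no infinite $\epsilon$-separated subset for any $\epsilon>0$.
\end{proof}

Convergence in $L^1$ does not imply convergence for $N_0$, but there is a one-sided substitute.

\begin{lem}\label{side}
Let $u_j\in A\cP$ converge to $u$ in $L^1(X)$, and assume that $\sum_jN_0(u_{j+1}-u_j)<\infty$. Then $N_0\big(\max(u-u_j,0)\big)\to0$.
\end{lem}

\begin{proof}
Fix $j$. As $M\to\infty$, the functions $w_M:=\max(u_j,\dots,u_M)$ increase almost everywhere to an $A\omega$-psh function $w\geq u$. Given $p$, Theorem \ref{open} provides $M$ with $\cJ(pw_M)=\cJ(pw)$. Then $[w-w_M]\leq2/p$ by Lemma \ref{dem}. Moreover
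$$\max(u-u_j,0)\leq(w-w_M)+\sum_{i=j}^{M-1}|u_{i+1}-u_i|.$$
Apply $N_0$, use Lemma \ref{vol}(b), and let $p\to\infty$. This bounds $N_0(\max(u-u_j,0))$ by $\sum_{i\geq j}N_0(u_{i+1}-u_i)$.
\end{proof}

\section{Green Currents}

The exchange of limits in the proof below is modeled on Grothendieck's criterion for weak compactness \cite{Gr}. Backward orbits of limit potentials were used by Dinh and Sibony \cite{DS2} for endomorphisms of $\PP^k$.

\begin{proof}[Proof of Theorem \ref{A}]
Since almost periodic sequences have means, (iii) implies (ii) and the existence of $\cG(S)$. Uniqueness of $(G_n)$ follows from recurrence.

Assume (ii), and put $w_n:=\lambda^{-n}\delta_1(f^n)$. By \eqref{norm} and \eqref{comp}, $w_n\leq Cw_jw_{n-j}$ for $0\leq j\leq n$. Hence $\sqrt{w_n}\leq C(w_j+w_{n-j})$. The Ces\`aro means of $(w_j)$ are bounded, so averaging over $j$ gives (i).

Now assume (i). Every almost positive current is a difference of two positive closed currents in K\"ahler classes. So in proving (iii) we may take $S=\eta+dd^cu\geq0$ with $\eta$ a K\"ahler form. Write
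$$S_n:=\lambda^{-n}(f^n)^*S=\theta_n+dd^c\psi_n,\qquad\eta_n=\theta_n+dd^c\phi_n.$$
By \eqref{mass} we may take the $\theta_n$ harmonic and bounded, and $\psi_n,\phi_n\in A\cP$ for a fixed $A$. The $S_n$ lie in a compact subset of $\mathbb{E}$. Since $\psi_n-\phi_n-\Lambda^nu$ is constant, \eqref{comp} gives
\begin{equation}\label{cocycle}
S_{n+m}=\lambda^{-m}(f^m)^*\theta_n+dd^c\Lambda^m\psi_n-\Delta_m\phi_n.
\end{equation}

\emph{Step 1: adapted sequences.} By Theorem \ref{compact}, the pseudo-distance
$$\rho(n,n'):=\|\theta_n-\theta_{n'}\|_\infty+\|\psi_n-\psi_{n'}\|_{L^1}+N(\psi_n-\psi_{n'})+N(\phi_n-\phi_{n'})$$
makes $\mathbb{N}$ totally bounded. By \eqref{cocycle} and \eqref{norm}, for all $m\geq0$,
\begin{equation}\label{diff}
\|S_{n'+m}-S_{n+m}-dd^c\Lambda^m(\psi_{n'}-\psi_n)\|_*\leq C\rho(n,n').
\end{equation}
Call a sequence $n_j\to\infty$ \emph{adapted} if $\sum_j\rho(n_j,n_{j+1})<\infty$ and the limit
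$$\Sigma_m:=\lim_jS_{n_j+m}$$
exists for every $m\in\mathbb{Z}$. Every sequence tending to infinity has an adapted subsequence, and subsequences of adapted sequences are adapted. For an adapted sequence, $\psi_{n_j}$ converges in $L^1$ to some $\psi\in A\cP$. Put $\epsilon_j:=\sum_{i\geq j}\rho(n_i,n_{i+1})$. Letting $n'$ run through the sequence in \eqref{diff}, we get
\begin{equation}\label{lim}
\|\Sigma_m-S_{n_j+m}-dd^c\Lambda^m(\psi-\psi_{n_j})\|_*\leq C\epsilon_j\qquad(m\geq0).
\end{equation}

\emph{Step 2: for an adapted sequence, $N_0(\psi-\psi_{n_j})\leq\epsilon_j$.} Let $\mathcal{V}$ be the set of all iterated $L^1$ limits
\begin{equation}\label{double}
v=\lim_j\lim_i\Lambda^{m_i}(\psi-\psi_{n_j}),\qquad m_i\to\infty.
\end{equation}
By Lemma \ref{vol}(a) and a diagonal argument, every sequence $m_i\to\infty$ has a subsequence for which all the inner limits $v_j$ exist. Then $\|v_j-v_{j'}\|_{L^1}\leq\rho(n_j,n_{j'})$, so the outer limit exists and $\|v_j-v\|_{L^1}\leq\epsilon_j$. For a given $j$ we can choose $(m_i)$ so that $\|v_j\|_{L^1}=N_0(\psi-\psi_{n_j})$. It is therefore enough to prove that $\mathcal{V}=\{0\}$.

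Every $v\in\mathcal{V}$ satisfies
\begin{equation}\label{sign}
v\leq0\qquad\text{and}\qquad\|v\|_{L^1}\leq C_2,
\end{equation}
by Lemmas \ref{side} and \ref{vol}(a). The constant $C_2$ does not depend on the adapted sequence.

Let $v$ be given by \eqref{double}. It does not change when we pass to subsequences of $(m_i)$ and $(n_j)$. So we may assume that $(m_i)$ is also adapted, with limits $\tilde\Sigma_n$ and $\tilde\psi$. We may further assume that the limits
$$P:=\lim_i\Sigma_{m_i},\qquad\tilde P:=\lim_j\tilde\Sigma_{n_j},\qquad\tilde v:=\lim_i\lim_j\Lambda^{n_j}(\tilde\psi-\psi_{m_i})$$
exist. In \eqref{lim} take $m=m_i$, let $i\to\infty$, and then let $j\to\infty$. This gives $P-\tilde P=dd^cv$. Exchanging the roles of the two sequences gives $\tilde P-P=dd^c\tilde v$. Hence $v+\tilde v$ is constant. Both functions satisfy \eqref{sign}, so
$$-2C_2\leq v+\tilde v\leq v\leq0.$$
Thus $\mathcal{V}$ is bounded by $2C_2$ in $L^\infty$.

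Given $l\geq1$, a subsequence of $(m_i-l)$ defines an element $v'\in\mathcal{V}$. Since $\Lambda^l$ preserves convergence in measure, $v=\Lambda^lv'$. So $\|v\|_{L^\infty}\leq2C_2\lambda^{-l}$ for every $l$, and $v=0$.

\emph{Step 3: almost periodicity.} Fix an adapted sequence. By \eqref{diff} we have $\limsup_m\|S_{n+m}-S_{n'+m}\|_*\leq C\rho(n,n')$, and hence
$$\sup_{m\in\mathbb{Z}}\|\Sigma_{m+n}-\Sigma_{m+n'}\|_*\leq C\rho(n,n')\qquad(n,n'\geq0).$$
So the forward translates of $\Sigma$ form a totally bounded set. Any finite set of translates can be shifted isometrically into this set. Therefore the set of all translates is totally bounded, and $\Sigma$ is almost periodic.

By \eqref{lim} and Step 2,
$$\limsup_{n\to\infty}\|S_n-\Sigma_{n-n_j}\|_*\leq C\epsilon_j.$$
Along a subsequence of $j$, the translates $(\Sigma_{n-n_j})_{n\in\mathbb{Z}}$ converge uniformly to an almost periodic sequence $(G_n)$. Then $\|S_n-G_n\|_*\to0$, which proves (iii).

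\emph{Step 4: the remaining assertions.} Suppose that $\cJ(pu)=\cJ(pu')$ for all $p$. Then $[u-u']=0$ by Lemma \ref{dem}, so $\Lambda^n(u-u')\to0$ by Lemma \ref{vol}(b). If $u$ has zero Lelong numbers, these ideals are trivial by Skoda's theorem. This proves (1).

By recurrence, each $G_n$ is a limit point of $(\lambda^{-m}(f^m)^*S)_m$. So it is positive if $S$ is. If $\theta$ is smooth in a nef class, then $\theta+\epsilon\omega$ is cohomologous to a K\"ahler form. Its sequence is positive by (1), and we let $\epsilon\to0$ using linearity. Finally, $(C\delta_1(f^n))$ is submultiplicative, so $C\delta_1(f^n)\geq\lambda^n$ and $\cG(\omega)\neq0$. This proves (2).

For any almost positive $S$ in the class of a K\"ahler form $\eta$, \eqref{comp} gives $\lambda^{-1}f^*S_n=S_{n+1}+\Delta_1\phi_n$. The last term is an effective divisor supported on the finitely many hypersurfaces contracted by $f$, and it vanishes if $f$ is 1-regular. Average over $n$ and pass to the limit, writing $S$ as a difference of positive currents to use the continuity of $f^*$. This proves (3) for K\"ahler classes, and the rest of (3) follows by linearity.
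\end{proof}

\begin{rem}
Taking masses, we see that if the sequence $\lambda^{-n}\delta_1(f^n)$ is bounded, then it is asymptotic to an almost periodic sequence. The latter need not be periodic. For the monomial map $(z,w)\mapsto(zw^{-2},z^2w)$ of $\PP^1\times\PP^1$, of the type studied by Favre \cite{Fa}, it is proportional to $|\cos n\vartheta|+|\sin n\vartheta|$ with $\vartheta=\arg(1+2i)\notin\pi\mathbb{Q}$.
\end{rem}

\section{A Positivity Criterion}

\begin{proof}[Proof of Theorem \ref{B}]
(1) Here $\Lambda u:=\lambda^{-1}u\circ f$ for the given eigenvalue $\lambda$. Write $\lambda^{-1}f^*\theta=\theta+dd^c\gamma$ and put $Lu:=\gamma+\Lambda u$. By 1-regularity,
$$\lambda^{-n}(f^n)^*(\theta+dd^cu)=\theta+dd^cL^nu.$$
The operator $L$ preserves the set of $\theta$-psh functions, is monotone, and satisfies $L(u+c)=Lu+c/\lambda$ for constants $c$. Choose the additive constant in $\gamma$ so that $L\vmin\leq0$. Then $L\vmin\leq\vmin$, so $L^n\vmin$ decreases to a function $g$.

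Following Sibony \cite{Si}, we obtain an invariant positive current in $\alpha$ as a limit point of the Ces\`aro means of $\theta+dd^cL^n\vmin$. Since $\lambda\neq1$, every invariant positive current in $\alpha$ has a unique potential $u$ with $Lu=u$. Applying $L^n$ to the inequality $u\leq\vmin+\sup u$ gives
$$u\leq L^n\vmin+\lambda^{-n}\sup u.$$
Hence $u\leq g$. So $g$ is $\theta$-psh and is the largest $\theta$-psh fixed point of $L$. It follows that $T_\alpha=\theta+dd^cg$ exists, is invariant, and is least singular. Suppose that $T_\alpha$ is the midpoint of two invariant positive currents in $\alpha$, with fixed potentials $u_1$ and $u_2$. Then $u_1+u_2=2g$ and $u_i\leq g$, so $u_1=u_2=g$.

(2) If $(\star)$ holds, then $\lambda^{-n}(f^n)^*\theta\to T_\alpha$ by (1), so $\cG(\theta)=T_\alpha\geq0$. Conversely, assume that $\cG(\theta)\geq0$. We have
$$\lambda^{-n}(f^n)^*\theta=T_\alpha-dd^c\Lambda^ng,\qquad g\leq\vmin\leq0.$$
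By Lemma \ref{vol}(a), the Ces\`aro means of $\Lambda^ng$ are relatively compact in $L^1$. Any limit point $v$ satisfies $v\leq0$, $\Lambda v=v$ and $\cG(\theta)=\theta+dd^c(g-v)$. So $g-v$ is a $\theta$-psh fixed point of $L$. Maximality of $g$ forces $v=0$.

Since $\Lambda^ng\leq0$, the Ces\`aro means of $\|\Lambda^ng\|_{L^1}$ tend to zero. Let $(G_n)$ be the almost periodic sequence attached to $\theta$. Then $\|G_n-T_\alpha\|_*$ has mean zero, so $G_n=T_\alpha$ for all $n$. Thus $dd^c\Lambda^ng\to0$, and every limit point of $(\Lambda^ng)$ is a constant. If $c$ is such a constant, shifting the subsequence back by one shows that $\lambda c$ is another. The set of limit points is bounded, so $c=0$. Hence $\Lambda^ng\to0$, and $(\star)$ follows. The assertion on nef classes follows from Theorem \ref{A}(2).
\end{proof}

\section{Examples}

A dominant rational self-map of a projective manifold which contracts no hypersurface is 1-regular, by \eqref{comp}. Both of our examples are of this kind.

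\begin{proof}[Proof of Theorem \ref{C}(1)]
Consider the endomorphism
$$F[x_0:x_1:x_2:x_3]=[x_1^2:x_0^2:x_2^2:x_3^2]$$
of $\PP^3$. It exchanges the points $e_0=[1:0:0:0]$ and $e_1=[0:1:0:0]$. The line $\ell=\{x_1=x_2=x_3\}$ contains $e_0$, $p=[1:1:1:1]$ and $q=[-1:1:1:1]$, but not $e_1$. We have $F(p)=F(q)=p$, and $F$ is locally invertible at $p$ and $q$.

Blow up $p$ and $q$, with exceptional divisors $E_p$ and $E_q$. The strict transform of $\ell$ has normal bundle $\cO(-1)^{\oplus2}$. It is the only curve contracted by the base point free system $|2H-E_p-E_q|$, where $H$ is the hyperplane class. Its Atiyah flop is therefore a smooth projective threefold $X$. Explicitly, blowing up this curve gives a threefold $W$ with exceptional divisor $E_\ell\cong\PP^1\times\PP^1$, and $b:W\to X$ contracts $E_\ell$ along the other ruling onto a curve $\Gamma$. We use the same letters for divisor classes and their transforms on $X$. Then $H\cdot\Gamma=-1$.

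The map $f$ induced by $F$ on $X$ contracts no hypersurface, and
$$f^*H=2H,\qquad f^*E_p=E_p+E_q,\qquad f^*E_q=0.$$
So $f$ is 1-regular, with eigenvalues $2,1,0$.

Let $\theta$ be a smooth form in a class $\beta$ on $X$. In the basis $H,E_p,E_q,E_\ell$ of $H^{1,1}(W,\mathbb{R})$, the coefficient of $E_\ell$ in $b^*\beta$ is $-\beta\cdot\Gamma$. This is seen by intersecting with a fiber of $E_\ell\to\ell$. By the Poincar\'e--Lelong formula, on the open set $\PP^3\setminus\ell$ of $X$ we have
$$\theta=s\,\omega_{FS}+dd^cw,\qquad s\in\mathbb{R},\quad w\in\DSH(\PP^3).$$
Here $w$ is bounded near $e_1$, and $w=(\beta\cdot\Gamma)\log\dist(\cdot,\ell)+O(1)$ near $e_0$.

Let $U$ be the unit polydisc in the coordinates $z_i=x_i/x_0$. On $U$ we have $2^{-n}(F^n)^*\omega_{FS}\to0$. Along odd $n$, $F^n(z)\to e_1$, so $2^{-n}w\circ F^n\to0$. For even $n$, $F^n(z)=(z_1^{2^n},z_2^{2^n},z_3^{2^n})$, so
$$2^{-n}w\circ F^n(z)\to(\beta\cdot\Gamma)\log\max_i|z_i|$$
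whenever the $|z_i|$ are distinct. By Lemma \ref{vol}(a) applied to $F$, both limits hold in $L^1(U)$. Thus on $U\setminus\ell$,
$$2^{-n}(f^n)^*\theta\longrightarrow
\begin{cases}
0&\text{along odd }n,\\
(\beta\cdot\Gamma)\,dd^c\log\max_i|z_i|&\text{along even }n.
\end{cases}$$
The current $dd^c\log\max|z_i|$ is positive and non-zero on $U\setminus\ell$. If $\beta$ is K\"ahler, then $\beta\cdot\Gamma>0$ and the sequence diverges. If $\beta=H$, then $\cG(\theta)=-\frac12dd^c\log\max|z_i|$ on $U\setminus\ell$. So $(\star)$ fails, by Theorem \ref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
Consider the triples $(y;t,x)\in\mathbb{C}^2\times\mathbb{C}\times\mathbb{C}^2$ with $y\neq0$ and $(t,x)\neq0$, modulo
$$(y;t,x)\sim(ay;bt,a^{-1}bx),\qquad a,b\in\mathbb{C}^*.$$
The quotient $X$ is a $\PP^2$-bundle over $\PP^1$. Define
$$f(y;t,x):=\big(Q_0,Q_1;\ t^3,x_0^2,x_1^2\big),$$
where $Q_0=x_0y_0^3+x_1y_1^3$ and $Q_1=y_0y_1(x_1y_0+x_0y_1)$. This is compatible with the equivalence relation.

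The complement $X^\circ$ of the curve $\{x=0\}$ is a line bundle $\pi:X^\circ\to\PP^1\times\PP^1$, with $\pi=([x],[y])$ and fiber coordinate $t$. The polynomials $Q_0,Q_1$ are coprime, and $Q_0(x,\cdot),Q_1(x,\cdot)$ are linearly independent for every $x\neq0$. So the map induced on $\PP^1\times\PP^1$ is dominant and contracts no curve. Hence $f$ is dominant, contracts no hypersurface, and is 1-regular. The classes of $\{x_0=0\}$ and $\{t=0\}$ form a basis of $H^{1,1}(X,\mathbb{R})$, and they are eigenvectors with eigenvalues $2$ and $3$. Let $\alpha$ be the first of them. It is psef and contains the smooth form
$$\theta=\tfrac12dd^c\log\big(|x|^2+|t|^2/|y|^2\big).$$

Normalize $|x|=|y|=1$, write the $n$-th iterate of the formula for $f$ as $(y^{(n)};t^{3^n},x^{(n)})$, and put $c_n:=|x^{(n)}||y^{(n)}|$. Then $c_{n+1}\leq Cc_n^3$, so $c_n\leq R^{3^n}$ for a constant $R$. On almost every fiber of $\pi$ we have $c_n>0$, and $(f^n)^*\theta$ restricts to the positive measure
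$$\tfrac12dd^c\log\big(c_n^2+|t|^{2\cdot3^n}\big).$$
This measure gives mass at least $3^n/2$ to the disc $\{|t|\leq R\}$.

Let $\Omega$ be a probability volume form on $\PP^1\times\PP^1$. Let $\chi\geq0$ be a smooth function with compact support in $X^\circ$, equal to $1$ where $|t|\leq R|x||y|$. Since $(f^n)^*\theta$ has $L^1$ coefficients, Fubini's theorem gives
$$\big\langle2^{-n}(f^n)^*\theta,\ \chi\,\pi^*\Omega\big\rangle\geq\tfrac12(3/2)^n.$$
So the Ces\`aro means are unbounded.
\end{proof}

\end{document}
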